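\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\FIXP}{\mathsf{FIXP}}
\newcommand{\PureCircuit}{\textnormal{\textsc{Pure-Circuit}}}
\newcommand{\ExactGCircuit}{\textnormal{\textsc{Exact-Gcircuit}}}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\enspace}
\title{A Short Proof of Hardness for Nash Equilibria\\ in Anonymous Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Liu's theorem that finding a
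$2^{-n^c}$-approximate Nash equilibrium of an $n$-player anonymous game is
$\PPAD$-complete with two strategies. Our hard games are more restricted than
the original ones: one strategy has payoff $1/2$ throughout, and every player
but one has at most three exceptional entries in the table of the other. The
proof rests on the remaining player, whose best-response condition bounds all
count probabilities at once. The same lemma gives a short proof of Liu's second
theorem, that exact equilibria with three strategies are $\FIXP$-complete, using
a number of players linear in the size of the circuit.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}\label{sec:intro}

A commuter choosing between two roads cares how many drivers take each of them,
and has no interest in who those drivers are. \emph{Anonymous games} model such
situations. Each player has her own payoff function, but it takes as input only
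her action and the number of other players on each action. When the number of
actions is fixed, the whole game can be written down in polynomial space.

These games admit polynomial-time approximation schemes~\cite{DP15}. At
exponentially small error they become hard. Chen, Durfee, and
Orfanou~\cite{CDO15} established this for seven actions, and Liu~\cite{Liu26}
recently brought the number down to two. Liu also showed that exact equilibria
are $\FIXP$-complete with three actions.

A reduction to anonymous games must let one player read the mixed strategy of
another from the distribution of a count. This is possible once each player's
probability is known to lie on a scale of her own. The payoffs that do the
reading, however, are the same payoffs that must keep the players on their
scales. Most of the length of~\cite{Liu26} goes into breaking this circle. The
two-strategy proof uses interlacing of coefficient ratios, a third-order
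inequality for symmetric polynomials, and an induction through blocks of control
players. The three-strategy proof uses Fekete points and estimates for Legendre
polynomials.

We show that one player with a suitable payoff table breaks the circle in both
settings. None of the tools just listed is then needed.

\subsection{Our Results}

Games are given by explicit tables of rational payoffs in $[0,1]$. The first
theorem is \cite[Theorem~1.1]{Liu26}, with one unrestricted player in place of
two and three exceptional counts in place of five.

\begin{theorem}[Two Strategies]\label{thm:ppad}
Fix a rational $c>0$. It is $\PPAD$-complete to find a $2^{-n^c}$-approximate
Nash equilibrium of an anonymous game with $n$ players and two strategies.
Hardness persists for games in which the payoff of strategy $0$ is identically
$1/2$ and, for every player except one, the payoff of strategy $1$ takes the
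same value at all but at most three opponent counts.
\end{theorem}

The main lemma of its proof also yields the other two headline results of that
paper, \cite[Theorem~1.2 and Corollary~1.3]{Liu26}.

\begin{theorem}[Three Strategies]\label{thm:fixp}
For anonymous games with three strategies, the exact Nash equilibrium problem is
$\FIXP$-complete under separable-linear reductions.
\end{theorem}

\begin{corollary}[Strong Approximation]\label{cor:fixpa}
For anonymous games with three strategies, it is $\FIXP_a$-complete to find a
rational point at $\ell_\infty$ distance at most $\varepsilon$ from an exact
equilibrium, where $\varepsilon>0$ is given in binary.
\end{corollary}

We use no lemma of~\cite{Liu26}. The only hardness results we import are those
for the two circuit problems in Section~\ref{sec:circuits}.
Table~\ref{tab:compare} compares the constructions. We make no attempt to
economize on precision. Our two-strategy game needs a smaller error before
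padding than Liu's, and we analyze our three-strategy game only at exact
equilibria, whereas Liu also bounds the error at approximate ones. Neither point
affects the three statements above.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}llll@{}}
\toprule
Strategies & Parameter & Liu~\cite{Liu26} & This Paper\\
\midrule
Two & Players with unrestricted tables & $2$ & $1$\\
Two & Exceptional counts of every other player & $5$ & $3$\\
Two & Accuracy for $N$ players, before padding
    & $2^{-O(N^2\log N)}$ & $2^{-O(N^3\log N)}$\\
Three & Players for a circuit with $G$ gates & $O(G\log(2G))$ & at most $6G+1$\\
\bottomrule
\end{tabular}
\caption{Parameters of the Reductions.}\label{tab:compare}
\end{table}

\paragraph{Proof Techniques.}
Player $i$ chooses action $1$ with probability $a_ix_i$, where the scales
$a_0,a_1,\ldots$ decrease rapidly. If all $x_i$ are bounded, then the
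probability of each count is, after normalization, close to a prefix product
$x_0x_1\cdots x_k$. We add two ideas to this picture.

The first is a \emph{guard}, player $0$, who is charged for the sum of all
normalized count probabilities. If she stays away from action $1$ then so does
everyone else, and she would rather return. Hence she uses action $1$, and the
sum is bounded. A one-line calculation turns this into a bound on every $x_i$.
The bound does not depend on the scales, so we can choose the scales afterwards
and make all lower-order terms negligible.

The second is to take the prefix products themselves as the variables. Liu
stores a variable in a pair of players and then has to cancel its effect on all
later prefixes. In our encoding there is nothing to cancel. Each player imposes
a linear equation on the prefix products, except that a prefix extending past
her lacks her own factor. That missing factor supplies all the nonlinearity we
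need.

With three actions, a game with a guard fixes each player's total probability of
two of the actions, and her split between those two carries a value. The guard
allows two players to have equal totals. From such a pair an observer can read
an exact square.

\subsection{Related Work}

\paragraph{Approximation Algorithms.}
For a fixed number of actions, Daskalakis and Papadimitriou~\cite{DP15} gave a
polynomial-time approximation scheme. The dependence on $1/\varepsilon$ was
later made quasipolynomial~\cite{DDKT16,DKS16}, and error $n^{-1+\alpha}$ is
attainable in polynomial time for each fixed $\alpha>0$~\cite{CDS17}.

\paragraph{Hardness of Nash Equilibria.}
Telling players apart by geometrically decreasing probabilities is an idea of
Chen, Durfee, and Orfanou~\cite{CDO15}, whose rounding and padding steps we also
use. The closest work to ours is~\cite{Liu26}. From its two-strategy proof we
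take the choice of \PureCircuit{} as the source, the device of paying a player
positively only at counts that her predecessors cannot produce alone, and the
observation that a player sees later prefixes divided by her own factor. Our
intermediate problem is a weighted form of the best-response equations for
public goods in networks~\cite{BK07}. Papadimitriou and Peng~\cite{PP21} proved
those equations $\PPAD$-hard on directed graphs; we prove the sparse,
constant-error version that we need. Cheng~\cite{Che26} recently gave a direct
reduction from polymatrix games to anonymous games and used it as evidence
against a fully polynomial-time approximation scheme. That reduction requires at
least four actions.

\paragraph{Exact Computation.}
The class $\FIXP$ is due to Etessami and Yannakakis~\cite{EY10}. Our
three-strategy reduction keeps the outline of Liu's. It splits one action into
two nearly identical copies, as in~\cite{CDO15}. As in~\cite{Liu26}, it reads
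values at roots of a generating polynomial and argues in two passes, first
approximately and then exactly. Liu remarks in \cite[Section~7]{Liu26} that two
coincident roots would give a product directly, but that the calibration used
there cannot produce them. We supply a calibration that can.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and states the cited results.
Section~\ref{sec:overview} introduces the intermediate problem and proves the
guard lemma. Sections~\ref{sec:two} and~\ref{sec:three} contain the two
constructions and are independent of each other. Section~\ref{sec:main} deduces
the results stated above.

\section{Preliminaries}\label{sec:prelim}

An anonymous game lists a payoff $U_i(a,h)$ for each player $i$, each action
$a$, and each histogram $h$ of the actions of her opponents. In a mixed profile
$\sigma$, player $i$ picks $a$ with probability $\sigma_{i,a}$, independently of
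the others.

When the actions are $0$ and $1$, we write $p_i=\sigma_{i,1}$ and call player
$i$ \emph{active} if $p_i>0$. Let $K$ be the number of players who pick $1$, and
let $K_i$ be the number of opponents of $i$ who do. The \emph{table} $f_i(k)$ is
the payoff of action $1$ minus that of action $0$ when $K_i=k$. The
\emph{advantage} of player $i$ is $D_i=\E f_i(K_i)$.

\begin{definition}[Approximate Equilibria]
A profile is an \emph{$\varepsilon$-approximate Nash equilibrium}
($\varepsilon$-ANE) if no deviation gains a player more than $\varepsilon$. A
profile of a two-action game is a \emph{$\gamma$-well-supported Nash
equilibrium} ($\gamma$-WSNE) if, for every $i$,
\[
 p_i>0\ \Longrightarrow\ D_i\ge-\gamma,
 \qquad
 p_i<1\ \Longrightarrow\ D_i\le\gamma .
\]
\end{definition}

Expected payoffs are \emph{multiaffine}, that is, affine in each player's
probability separately. If $g$ is multiaffine and $|g|\le B$ on a box whose
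sides have length at least $1$, then its partial derivatives are at most $2B$ in
absolute value. On that box we therefore have
\begin{equation}\label{eq:lip}
 |g(x)-g(x')|\le2B\|x-x'\|_1 .
\end{equation}

\subsection{Complexity and Approximation}\label{sec:complexity}

We refer to~\cite{Pap94} for $\PPAD$ and to~\cite{EY10} for $\FIXP$ and
$\FIXP_a$. A reduction is \emph{separable-linear} if each coordinate of the
source solution is an affine function of one coordinate of the target solution,
with rational coefficients computable in polynomial time. For membership we use
the following fact from~\cite{EY10}. For a family of self-maps $\Phi$ of a cube
that are polynomial-time computable and have polynomial Lipschitz constants,
finding $p$ with $\|\Phi(p)-p\|_\infty\le\varepsilon$ is in $\PPAD$, where
$\varepsilon$ is given in binary.

We also need a standard rounding step (compare~\cite{CDO15}).

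\begin{lemma}[Rounding]\label{lem:round}
Let $0<\rho<1/2$, and take a $\rho^2$-ANE of an $n$-player two-action game with
payoffs in $[0,1]$. Moving each $p_i$ that is within $\rho$ of $0$ or $1$ to
that endpoint produces a $2n\rho$-WSNE.
\end{lemma}

\begin{proof}
An action that survives had probability at least $\rho$, so it was within $\rho$
of a best response. By~\eqref{eq:lip}, the rounding changes each advantage by at
most $2(n-1)\rho$.
\end{proof}

\subsection{Circuit Problems}\label{sec:circuits}

In both problems below, every variable is the output of exactly one gate, and
the gates may form cycles.

\begin{theorem}[\PureCircuit, \cite{DFHM24}]\label{thm:pure}
Call $0$ and $1$ the Boolean values. It is $\PPAD$-hard to assign values in
$\{0,1,\bot\}$ to the variables of a circuit so as to satisfy all of its gates,
which are of two kinds.
\begin{itemize}[nosep]
\item \textup{NOR}, with two inputs and one output. The output must be $1$ if
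both inputs are $0$, and must be $0$ if some input is $1$.
\item \textup{PURIFY}, with one input and two outputs. Some output must be
Boolean, and if the input is Boolean then both outputs must copy it.
\end{itemize}
\end{theorem}

\begin{theorem}[\ExactGCircuit, {\cite[Proposition~5.4]{FGHLP23}}]\label{thm:gc}
It is $\FIXP$-hard, under separable-linear reductions, to find $z\in[0,1]^G$
satisfying $G$ given gates of the forms $z_i=1-z_j$, $z_i=\min\{1,z_j+z_k\}$,
and $z_i=z_j^2$.
\end{theorem}

\section{Overview of the Reductions}\label{sec:overview}

Both reductions pass through the same kind of system of equations. We write
$[s]_+=\max\{0,s\}$.

\begin{definition}[Inhibitory Systems]
An \emph{inhibitory system} is given by nonnegative integer $q\times q$ matrices
$M$ and $Q$. It consists of the equations
\begin{equation}\label{eq:system}
 z_i=\Bigl[1-\sum_{j}\bigl(M_{ij}z_j+Q_{ij}z_j^2\bigr)\Bigr]_+
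 \qquad(1\le i\le q).
\end{equation}
A \emph{$\delta$-solution} is a vector $z\ge0$ satisfying each equation up to an
additive error $\delta$. The system is \emph{sparse linear} if $Q=0$ and each
row of $M$ has at most two nonzero entries, whose sum is at most $5$.
\end{definition}

\subsection{The PPAD-Hardness Reduction}

\begin{lemma}\label{lem:linear}
Finding a $\frac1{12}$-solution of a sparse linear system is $\PPAD$-hard.
\end{lemma}

\begin{proof}
We reduce from Theorem~\ref{thm:pure}, reading $z\le1/12$ as $0$, $z\ge1/2$ as
$1$, and anything else as $\bot$. For $\lambda\in\{2,5\}$, the equation
$u=[1-\lambda z]_+$ negates a Boolean input. Indeed, $z\le1/12$ gives
$u\ge1-5/12-1/12=1/2$, and $z\ge1/2$ gives $u\le1/12$. By the same calculation,
$u=[1-2z-2z']_+$ is a NOR gate.

For a PURIFY gate with input $z$ and outputs $o_1,o_2$, add two variables
$u_1,u_2$ and the equations
\[
 u_1=[1-5z]_+,\qquad u_2=[1-2z]_+,\qquad
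 o_1=[1-2u_1]_+,\qquad o_2=[1-2u_2]_+ .
\]
A Boolean input is negated twice on the way to each output. If $z\ge1/5$, then
$u_1\le1/12$ and $o_1$ reads as $1$. If $z\le1/5$, then $u_2\ge3/5-1/12>1/2$ and
$o_2$ reads as $0$.
\end{proof}

Section~\ref{sec:two} turns such a system into a game.

\begin{theorem}[Two-Strategy Reduction]\label{thm:two}
Given a sparse linear system with $q$ variables, one can compute in polynomial
time a two-strategy anonymous game with $3q+2$ players and a rational
$\gamma\in(0,1/2)$ with $\log(1/\gamma)=O(q^3\log(2q))$, such that every
$\gamma$-WSNE yields a $\frac1{12}$-solution in polynomial time. The payoffs lie
in $[0,1]$, and strategy $0$ pays $1/2$. For every player but one,
$f_i(k)\ne f_i(0)$ holds for at most three counts $k$.
\end{theorem}

The proof uses two lemmas about two-action games, which we establish now.

\paragraph{Normalized Count Probabilities.}
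Number the players $0,1,\ldots,m$ and give them \emph{scales}
$\frac12=a_0\ge a_1\ge\cdots\ge a_m>0$. Describe a profile by
\[
 x_i=p_i/a_i,\qquad\text{and put}\qquad y_k=x_0x_1\cdots x_k .
\]
For $1\le k\le m$, let $T_{i,k}$ be the set of the $k$ lowest-numbered opponents
of player $i$. Thus $T_{i,k}=\{0,\ldots,k-1\}$ if $k\le i$, and
$T_{i,k}=\{0,\ldots,k\}\setminus\{i\}$ if $k\ge i$. Define
\[
 N_{i,k}=\frac{\Pr(K_i=k)}{\prod_{j\in T_{i,k}}a_j}.
\]
In particular, $N_{0,m}=x_1\cdots x_m$. We specify a game by writing each
advantage in the form $D_i=b+\sum_{k=1}^mb_kN_{i,k}$. This stands for the table
\begin{equation}\label{eq:table}
 f_i(0)=b,\qquad
 f_i(k)=b+\frac{b_k}{\prod_{j\in T_{i,k}}a_j}\quad(1\le k\le m),
\end{equation}
so each term $N_{i,k}$ accounts for one exceptional count.

\paragraph{The Guard.}
We call player $0$ the \emph{guard}. The next lemma assumes nothing about which
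players mix, and nothing about the separation of the scales.

\begin{lemma}[Guard Lemma]\label{lem:guard}
Let $0<\beta\le1\le R$. Suppose that
\[
 D_0=R-\sum_{k=1}^mb_{0k}N_{0,k},\qquad
 D_i=-\beta_i+\sum_{k=1}^mb_{ik}N_{i,k}\quad(1\le i\le m),
\]
where all $b_{0k}\ge1$. Suppose also that, for each $i\ge1$, we have
$\beta_i\ge\beta$, we have $b_{ik}\le0$ for $k<i$, and the positive $b_{ik}$ sum
to at most $2$. Then in every $(\beta/2)$-WSNE the guard is active, and
$x_i\le32R/\beta$ for all $i$.
\end{lemma}

\begin{proof}
An active player $i\ge1$ has $\sum_kb_{ik}N_{i,k}\ge\beta/2$, and hence
\begin{equation}\label{eq:witness}
 N_{i,k}\ge\beta/4\quad\text{for some }k\ge i .
\end{equation}
Suppose the guard is inactive. The highest-numbered active player $i$, if there
is one, then has at most $i-1$ active opponents, contrary
to~\eqref{eq:witness}. So nobody is active. But then $D_0=R>\beta/2$, which
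contradicts $p_0<1$.

The guard is therefore active, and $D_0\ge-\beta/2$ gives $N_{0,k}\le2R$ for all
$k$. With $A_k=a_0a_1\cdots a_k$, this says $\Pr(K_0=k)\le4RA_k$. Since $A_k$
decreases,
\[
 \Pr(K=k+1)\le\Pr(K_0=k)+\Pr(K_0=k+1)\le8RA_k\qquad(1\le k\le m).
\]
For an active player $i\ge1$, take $k$ from~\eqref{eq:witness}. Then
\[
 \frac\beta4\,x_i\le x_iN_{i,k}=\frac{p_i\Pr(K_i=k)}{A_k}
 \le\frac{\Pr(K=k+1)}{A_k}\le8R .
\]
Inactive players have $x_i=0$, and $x_0\le2$ always holds.
\end{proof}

\paragraph{From Counts to Products.}
Once the $x_i$ are bounded, a gap between scales leaves only one significant
term in $N_{i,k}$.

\begin{lemma}[Leading Term]\label{lem:lead}
Let $0<t\le1\le X$, and let $T=T_{i,k}$. Suppose that every opponent of $i$
outside $T$ has scale at most $t\min_{j\in T}a_j$. At every profile with
$\max_jx_j\le X$,
\[
 \Bigl|N_{i,k}-\prod_{j\in T}x_j\Bigr|\le(2X)^{m+1}t .
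\]
\end{lemma}

\begin{proof}
Split the event $K_i=k$ according to the set $S$ of opponents who pick $1$. Each
of the at most $2^m$ sets $S\ne T$ has $\prod_Sa_j\le t\prod_Ta_j$, so it
contributes at most $tX^m$ to $N_{i,k}$. The set $T$ contributes $\prod_Tx_j$
times the probability that no other opponent picks $1$, and this probability is
at least $1-mtX$. The error is thus at most
$2^mtX^m+mtX^{m+1}\le(2X)^{m+1}t$.
\end{proof}

\subsection{The FIXP-Hardness Reduction}

For exact solutions we use the quadratic terms in~\eqref{eq:system}.

\begin{lemma}\label{lem:quadratic}
Solving an inhibitory system exactly is $\FIXP$-hard under separable-linear
reductions.
\end{lemma}

\begin{proof}
Exact solutions of~\eqref{eq:system} lie in $[0,1]^q$, so the gate $z_i=1-z_j$
of Theorem~\ref{thm:gc} can be written as $z_i=[1-z_j]_+$. For a sum gate or a
square gate, add a variable $u=[1-z_j-z_k]_+$ or $u=[1-z_j^2]_+$, respectively,
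and set $z_i=[1-u]_+$. A circuit with $G$ gates becomes a system with at most
$2G$ variables.
\end{proof}

Section~\ref{sec:three} proves the following.

\begin{theorem}[Three-Strategy Reduction]\label{thm:three}
Given an inhibitory system with $q$ variables, one can compute in polynomial
time an anonymous game with $3q+1$ players, actions $0,1,2$, and payoffs in
$[0,1]$, together with players $Z_1,\ldots,Z_q$ and positive rationals
$a_{Z_i}$, such that $z_i=2\sigma_{Z_i,2}/a_{Z_i}$ solves the system at every
Nash equilibrium $\sigma$.
\end{theorem}

\section{PPAD-Hardness with Two Strategies}\label{sec:two}

This section proves Theorem~\ref{thm:two}. Fix a sparse linear system
$z_i=[1-(Mz)_i]_+$ with $q$ variables.

\subsection{Players and Payoffs}

The players are $0,\ldots,m$, where $m=3q+1$. Choose, in this order,
\[
 \beta=\frac1{2000},\qquad R=7m,\qquad X=\frac{32R}\beta,\qquad
 t=\frac{\beta}{12\,(2X)^{m+1}},\qquad a_j=\frac{t^j}2 .
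\]
We name the prefix products $y_1,\ldots,y_{m-1}$ as follows:
\[
 z_i=y_{2i-1},\qquad w_i=y_{2i},\qquad v_i=y_{2q+i}\qquad(1\le i\le q).
\]
The vector $z$ will be the output. Let $v_i^*$ be the product $v_i$ with its
factor $x_{2i}$ left out. Since $w_i=z_ix_{2i}$, we have $v_i^*=v_iz_i/w_i$
whenever $w_i>0$.

The guard has advantage $D_0=R-\sum_{k=1}^mN_{0,k}$. Table~\ref{tab:payoffs}
gives the advantages of the other players. Its last column is obtained by
replacing each $N_{\ell,k}$ with the leading term $\prod_{j\in T_{\ell,k}}x_j$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lll@{}}
\toprule
Player $\ell$ & Advantage $D_\ell$ & Leading Form $\widetilde D_\ell$\\
\midrule
$1$ & $N_{\ell,\ell}-1$ & $x_0-1$\\
$2i$ & $N_{\ell,\ell}+N_{\ell,2q+i}-1$ & $z_i+v_i^*-1$\\
$2i+1$ & $N_{\ell,\ell}-N_{\ell,2i}-\beta$ & $w_i-z_i-\beta$\\
$2q+i+1$ & $N_{\ell,\ell}-\sum_jM_{ij}N_{\ell,2j}-\beta$ & $v_i-(Mz)_i-\beta$\\
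\bottomrule
\end{tabular}
\caption{Advantages of Players $1,\ldots,m$. The index $i$ ranges over
$1,\ldots,q$.}\label{tab:payoffs}
\end{table}

To see the purpose of these rows, suppose that all leading forms vanish. Then
\[
 z_i=1-\frac{z_i}{z_i+\beta}\bigl((Mz)_i+\beta\bigr).
\]
The fraction is at most $1$, and it is close to $1$ unless $z_i$ is small. So
this equation is a smoothed version of $z_i=[1-(Mz)_i]_+$.

\subsection{Correctness of the Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Consider any $(\beta/2)$-WSNE of the game just defined.

\step{Passing to the Leading Forms.}
The advantages satisfy the hypotheses of Lemma~\ref{lem:guard}, so $x_j\le X$
for all $j$. By Lemma~\ref{lem:lead}, every $N_{j,k}$ is within $\beta/12$ of
its leading term. In each row of Table~\ref{tab:payoffs}, the coefficients of
the $N_{\ell,k}$ have absolute values summing to at most $6$. Hence
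$|D_\ell-\widetilde D_\ell|\le\beta/2$. Also $p_\ell\le tX<1$ for $\ell\ge1$.
For every $\ell\ge1$ we conclude that
\begin{equation}\label{eq:forms}
 \widetilde D_\ell\le\beta,\qquad\text{and}\qquad
 \widetilde D_\ell\ge-\beta\ \text{ if $\ell$ is active.}
\end{equation}

\step{Every Player Is Active.}
The upper bounds in~\eqref{eq:forms} give
\[
 x_0\le1+\beta,\qquad z_i\le1+\beta,\qquad w_i\le z_i+2\beta,\qquad
 v_i\le(Mz)_i+2\beta .
\]
Thus $p_0<1$, and $y_k\le6$ for all $k<m$. Let $1\le k<m$. If player $1$ is
active, then $x_0\ge1-\beta$ and so $x_1\cdots x_k\le6/(1-\beta)$. If she is
not, this product is $0$. In both cases $N_{0,k}\le7$. Because $p_0<1$, we have
$D_0\le\beta/2$, and therefore
\[
 x_1\cdots x_m=N_{0,m}\ge7m-7(m-1)-\beta/2>0 .
\]
The guard is active too, by Lemma~\ref{lem:guard}.

\step{Reading the Solution.}
All prefix products are now positive, and both bounds in~\eqref{eq:forms} hold
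for every $\ell\ge1$. That is,
\[
 \Bigl|z_i+v_i\frac{z_i}{w_i}-1\Bigr|\le\beta,\qquad
 0\le w_i-z_i\le2\beta,\qquad 0\le v_i-(Mz)_i\le2\beta .
\]
Since $z_i/w_i\le1$, we get $z_i\ge1-v_i-\beta\ge1-(Mz)_i-3\beta$. If
$z_i>1/12$, then $z_i/w_i\ge1-24\beta$, and $v_i\le6$ gives
\[
 z_i\le1+\beta-(1-24\beta)v_i\le1-(Mz)_i+145\beta .
\]
As $z_i\ge0$ and $145\beta<1/12$, the number $z_i$ is within $1/12$ of
$[1-(Mz)_i]_+$ in all cases.

\step{Normalization and Size.}
Let $L$ be the largest absolute value of an entry of the
tables~\eqref{eq:table}. The number $1/t$ is an integer with $O(m\log m)$ bits,
so every entry has $O(m^3\log m)$ bits and can be computed in polynomial time.
Let action $0$ pay $1/2$, and let action $1$ pay $1/2+f_\ell(k)/(2L)$. For
$\gamma=\beta/(4L)$, a $\gamma$-WSNE of this game is a $(\beta/2)$-WSNE of the
game analyzed above, and $z$ is computed from it by multiplication. Finally,
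each row of Table~\ref{tab:payoffs} involves at most three counts.
\end{proof}

\section{FIXP-Hardness with Three Strategies}\label{sec:three}

This section proves Theorem~\ref{thm:three}. Fix an inhibitory system with $q$
variables, and put $m=3q$ and $n=m+1$. Besides the guard, each variable $i$ has
a \emph{controller} $C_i=3i-2$ and two \emph{twins} $Z_i=3i-1$ and $Z_i'=3i$.
Set
\[
 \tau=\frac1{100n},\qquad\Lambda=\frac{4^m}\tau,\qquad X=128\Lambda,\qquad
 t=\frac{\tau}{(2X)^{n}},
\]
and use the scales
\[
 a_0=\frac12,\qquad a_{C_i}=\frac{t^{2i-1}}2,\qquad
 a_{Z_i}=a_{Z_i'}=\frac{t^{2i}}2 .
\]
Twins share a scale, but $a_{\ell+1}\le ta_{\ell-1}$ still holds for
$1\le\ell<m$. This is all that Lemma~\ref{lem:lead} requires for
$N_{\ell,\ell}$, because player $\ell$ does not count herself.

\subsection{Fixing the Total Probabilities}

We first build a two-action game whose only equilibrium is $p=a$, that is,
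$x=\one$. Regard the $N_{i,k}$ as functions of $x$, put
$W=N_{0,m}+\Lambda^{-1}\sum_{k=1}^{m-1}N_{0,k}$, and define
\begin{equation}\label{eq:calib}
 D_0=\Lambda\bigl(W(\one)-W(x)\bigr),\qquad
 D_\ell=N_{\ell,\ell}(x)-N_{\ell,\ell}(\one)\quad(1\le\ell\le m).
\end{equation}

\begin{lemma}[Calibration]\label{lem:calib}
Let $0\le\gamma\le\tau$. Every $\gamma$-WSNE of the game~\eqref{eq:calib} has
$0<p_j<1$ for all $j$, and $\|p-a\|_\infty\le3\gamma$.
\end{lemma}

\begin{proof}
Define multiaffine remainders by $N_{\ell,\ell}=y_{\ell-1}+r_\ell$ and
$W=x_1\cdots x_m+r_0$. For $\ell\ge1$, Lemma~\ref{lem:lead} gives
$|r_\ell|\le\tau$ at every profile with $\max_jx_j\le X$. The remainder $r_0$ is
nonnegative at every profile. It is at most $\tau$ on $[0,2]^n$, since there
each of the $2^m$ sets of opponents contributes at most $2^m$ to
$\sum_kN_{0,k}$.

\step{Every Player Mixes.}
Lemma~\ref{lem:guard} applies with $\beta=1/2$ and
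$R=\Lambda W(\one)\in[\Lambda,2\Lambda]$. So the guard is active and
$\max_jx_j\le X$. For $\ell\ge1$ we have $p_\ell\le tX<1$, and hence
\[
 y_{\ell-1}\le1+3\tau,\qquad\text{and}\qquad
 y_{\ell-1}\ge1-3\tau\ \text{ if $\ell$ is active.}
\]
Since the guard is active, $x_1\cdots x_m\le W(x)\le1+2\tau$, and so
$y_m\le(1+3\tau)^2$. Every active $\ell\ge1$ therefore has
$x_\ell=y_\ell/y_{\ell-1}\le(1+3\tau)^2/(1-3\tau)<2$. Also $x_0=y_0<2$. Thus
$x\in[0,2]^n$ and $p_0<1$. Now $D_0\le\gamma$ gives
$x_1\cdots x_m\ge W(\one)-\gamma-r_0(x)\ge1-2\tau>0$. So every player mixes, and
$|D_j|\le\gamma$ for all $j$.

\step{The Distance to $\one$.}
Let $\Delta=\|x-\one\|_\infty\le1$. By~\eqref{eq:lip} on the box $[0,2]^n$, we
have $|r_j(x)-r_j(\one)|\le2n\tau\Delta=\Delta/50$ for all $j$. Hence the
numbers $y_0,\ldots,y_{m-1}$ and $y_m/y_0$ are all within
$e=\gamma+\Delta/50\le1/10$ of $1$. It follows that each $x_j$ lies between
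$(1-e)^2/(1+e)$ and $(1+e)^2/(1-e)$, so $\Delta\le4e$. This gives
$\Delta\le5\gamma$, and $\|p-a\|_\infty\le\Delta/2\le3\gamma$.
\end{proof}

\subsection{Simulating the Equations}

We now pass to actions $0,1,2$. Write player $j$'s mixed strategy as
\[
 \sigma_{j,0}=1-p_j,\qquad\sigma_{j,1}=p_j(1-\theta_j),\qquad
 \sigma_{j,2}=p_j\theta_j ,
\]
and let $h_1,h_2$ count an observer's opponents on actions $1$ and $2$. The next
lemma extends the root statistics of~\cite{Liu26} to repeated roots.

\begin{lemma}[Reading One Scale]\label{lem:read}
Fix a player $i$ and a scale $\alpha$. Let $J$ be the set of her opponents with
scale $\alpha$, and let $1\le k\le r=|J|$. One can compute in polynomial time a
rational function table on the pairs $(h_1,h_2)$ whose expectation, at $p=a$ and
any $\theta$, is the $k$th elementary symmetric polynomial of
$(\theta_j)_{j\in J}$.
\end{lemma}

\begin{proof}
Put $\zeta=1-1/\alpha$. At $p=a$, independence gives the polynomial identity
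\[
 \E\bigl[(\zeta+u)^{h_1}(\zeta+u+v)^{h_2}\bigr]
 =\prod_{j\ne i}\Bigl(1-\frac{a_j}\alpha+a_j(u+\theta_jv)\Bigr).
\]
The factors with zero constant term are exactly those with $j\in J$. So the
homogeneous part of degree $r$ of the right side is
$\kappa\prod_{j\in J}(u+\theta_jv)$, where
$\kappa=\alpha^r\prod_{j\notin J\cup\{i\}}(1-a_j/\alpha)\ne0$. As the entry at
$(h_1,h_2)$, take the coefficient of $u^{r-k}v^k$ in
$\kappa^{-1}(\zeta+u)^{h_1}(\zeta+u+v)^{h_2}$.
\end{proof}

A controller can thus read the sum and the product of the $\theta$-values of any
pair of twins. A twin can read the value of her partner and that of her
controller. Put
\[
 z_i=\theta_{Z_i}+\theta_{Z_i'},\qquad
 g_i=1-\sum_j\bigl(M_{ij}z_j+4Q_{ij}\theta_{Z_j}\theta_{Z_j'}\bigr),
\]
and note that $g_i\le1$ at every profile. Affine combinations of the tables from
Lemma~\ref{lem:read} give tables $d_j(h)$ whose expectations at $p=a$ are the
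following functions of $\theta$:
\[
 \bar d_0=-1,\qquad
 \bar d_{C_i}=g_i-z_i,\qquad
 \bar d_{Z_i}=\theta_{Z_i'}+3\theta_{C_i}-2,\qquad
 \bar d_{Z_i'}=\theta_{Z_i}+3\theta_{C_i}-2 .
\]
Let $B=\max_{j,h}|d_j(h)|\ge1$, and let $f_j$ be the tables of the
game~\eqref{eq:calib}. The payoffs of player $j$ are
\[
 U_j(0,h)=0,\qquad U_j(1,h)=f_j(h_1+h_2),\qquad
 U_j(2,h)=f_j(h_1+h_2)+\frac{\tau}{B^2}\,d_j(h).
\]
There are $O(n^2)$ histograms, and $1/t$ is an integer with $O(n^2)$ bits, so
the game can be written down in polynomial time. A positive affine rescaling
moves the payoffs into $[0,1]$ without changing the equilibria.

\subsection{Correctness of the Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $\sigma$ be a Nash equilibrium.

\step{Everyone Uses Actions $0$ and $1$.}
The payoffs of actions $1$ and $2$ differ by at most $\tau/B$. Hence $p$ is a
$(\tau/B)$-WSNE of the game~\eqref{eq:calib}. By Lemma~\ref{lem:calib}, we have
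$0<p_j<1$ for all $j$, and $\|p-a\|_\infty\le3\tau/B$. For fixed $\theta$, the
expectation $\E d_j$ is multiaffine in $p$ and bounded by $B$. So
\eqref{eq:lip} gives $|\E d_j-\bar d_j|\le6n\tau<1/4$. Comparing actions $1$ and
$2$, we find
\begin{equation}\label{eq:coarse}
 \theta_j>0\ \Longrightarrow\ \bar d_j\ge-\tfrac14,\qquad
 \theta_j<1\ \Longrightarrow\ \bar d_j\le\tfrac14 .
\end{equation}

We claim that $\theta_j<1$ for all $j$. For the guard this is immediate. Fix a
variable and drop its index. If $\theta_C=1$, then
$\bar d_Z,\bar d_{Z'}\ge1$, so $\theta_Z=\theta_{Z'}=1$. This makes
$\bar d_C\le-1$, contrary to~\eqref{eq:coarse}. If $\theta_Z=1$, then
$\bar d_Z\ge-1/4$, which forces $\theta_C>0$. In turn $z\le g+1/4\le5/4$, so
$\theta_{Z'}\le1/4$. But then
$\bar d_{Z'}=\bar d_Z+\theta_Z-\theta_{Z'}\ge1/2$, again contrary
to~\eqref{eq:coarse}. The case $\theta_{Z'}=1$ is symmetric.

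\step{The Equations Hold Exactly.}
Every player is now indifferent between actions $0$ and $1$. Thus $p$ is an
exact equilibrium of the game~\eqref{eq:calib}, and Lemma~\ref{lem:calib} with
$\gamma=0$ gives $p=a$. Consequently $\E d_j=\bar d_j$. Since action $1$ is a
best response,
\[
 \bar d_j\le0,\qquad\text{with equality if }\theta_j>0 .
\]
If $\theta_Z>\theta_{Z'}$, then $\bar d_Z=0$ and
$\bar d_{Z'}=\theta_Z-\theta_{Z'}>0$, which is impossible. By symmetry, twins
have equal values. Hence $4\theta_{Z_j}\theta_{Z_j'}=z_j^2$ for all $j$, and
$g_i$ is the expression inside the bracket in~\eqref{eq:system}. The
controller's inequality says $z_i\ge g_i$. If $z_i>0$, then $\bar d_{Z_i}=0$, so
$\theta_{C_i}>0$ and $z_i=g_i$. Therefore $z_i=[g_i]_+$ for every $i$. Finally,
$z_i=2\theta_{Z_i}=2\sigma_{Z_i,2}/a_{Z_i}$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:main}

\paragraph{Approximate Equilibria.}
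It remains to pad the population, as in~\cite{CDO15}, and to check membership.

\begin{proof}[Proof of Theorem~\ref{thm:ppad}]
Take the game and the accuracy $\gamma$ from Theorem~\ref{thm:two}. Since
$\log(1/\gamma)$ is polynomial in $q$, a sufficiently large fixed power $n$ of
$3q+2$ satisfies $2^{-n^c}\le(\gamma/(2n))^2$. Add players until there are $n$
in total. Each new player receives $1/2$ from action $0$ and $0$ from action
$1$. Extend each original table to the new counts by its value at count $0$.
The padded game has the payoff structure required in the theorem.

By Lemma~\ref{lem:round} with $\rho=\gamma/(2n)$, any $2^{-n^c}$-ANE rounds to a
$\gamma$-WSNE. In this profile the new players are inactive, because
$\gamma<1/2$. The original players therefore form a $\gamma$-WSNE of the
original game. Hardness follows from Theorem~\ref{thm:two} and
Lemma~\ref{lem:linear}.

For membership, consider any two-action game with payoffs in $[0,1]$, and define
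$\Phi_i(p)=\min\{1,[p_i+D_i]_+\}$. The distribution of $K_i$ is obtained by
expanding $\prod_{j\ne i}(1-p_j+p_ju)$, so $\Phi$ is computable in polynomial
time. It is $O(n)$-Lipschitz by~\eqref{eq:lip}. If $D_i\ge0$, player $i$ can
gain at most $(1-p_i)D_i\le\min\{1-p_i,D_i\}=|\Phi_i(p)-p_i|$, and the case
$D_i\le0$ is symmetric. So every $p$ with
$\|\Phi(p)-p\|_\infty\le2^{-n^{\lceil c\rceil}}$ is a $2^{-n^c}$-ANE. Finding
such a point is in $\PPAD$, as recalled in Section~\ref{sec:complexity}.
\end{proof}

\paragraph{Exact Equilibria and Strong Approximation.}
Both remaining statements follow from the linear decoder of
Theorem~\ref{thm:three}.

\begin{proof}[Proof of Theorem~\ref{thm:fixp}]
Lemma~\ref{lem:quadratic} and Theorem~\ref{thm:three} compose to a
separable-linear reduction. For membership, expand
$\prod_{j\ne i}(\sigma_{j,0}+\sigma_{j,1}u+\sigma_{j,2}v)$ one factor at a time.
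This computes all expected payoffs with an arithmetic circuit of polynomial
size. Nash's map~\cite{Nas51}, whose fixed points are the equilibria, is then
computed by a polynomial-size circuit over $\{+,-,\times,\div,\max\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixpa}]
Membership follows from the same circuit. For hardness, a point within
$\varepsilon\min_ia_{Z_i}/2$ of an equilibrium decodes to a point within
$\varepsilon$ of an exact solution of the inhibitory system, and this accuracy
has polynomially many bits. The separable-linear reduction of
Lemma~\ref{lem:quadratic} transfers distances in the same way.
\end{proof}

\section{Open Problems}

We do not know whether exact equilibria with two strategies are $\FIXP$-hard, a
question raised in~\cite{Liu26}. The guard lemma controls the supports of exact
equilibria as well. The obstacle is the remainder in Lemma~\ref{lem:lead}, which
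can be made exponentially small but does not vanish.

The guard's table has an exceptional entry at every count from $1$ to $m$, and
the proof of Lemma~\ref{lem:guard} uses all of them. Does
Theorem~\ref{thm:ppad} remain true when \emph{every} player has a bounded number
of exceptional counts?

\paragraph{AI Methodology.}
This paper, including its proofs, was written by an AI model. The proofs have
not been checked by a proof assistant.

\end{document}
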